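# Spin-Brauer duality over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koike and Laudone showed that over ℂ the spin-Brauer algebra surjects onto $\operatorname{End}_{\mathrm{Pin}(N)}(V^{\otimes n}\otimes\Delta)$, bijectively if $N\ge 2n$. We prove surjectivity over every commutative ring over which the bilinear form on $V$ is unimodular. For even $N$ this includes ℤ and characteristic 2, where Brauer's own duality fails. For all $n$ and $N$ we give a basis of the centralizer consisting of diagrams, a basis of the kernel, and a single generator of the kernel as an ideal. We also prove the opposite centralizer theorem, and determine when the spin-Brauer algebra is semisimple.

## 1. Introduction

### Known results

Let $V$ be the $N$-dimensional vector representation of $G=\mathrm{Pin}(N)$, let $\Delta$ be the spin module, and put $T_n=V^{\otimes n}\otimes\Delta$. Building on Koike [Koi], Laudone [L, Theorem 1.1] proved that over ℂ the map
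$$\mathbf{SB}_n(N)\to\operatorname{End}_G(T_n)$$
is surjective, and is bijective for $N\ge2n$. In [L, §7] he asks for the kernel when $N<2n$, and for the pairs $(n,\delta)$ such that $\mathbf{SB}_n(\delta)$ is semisimple.

The strongest related results that I know are the following.

- McNamara and Savage [MS] construct, over ℂ, a full functor from a monoidal spin Brauer category that allows several spin factors. They identify its kernel abstractly, as the negligible morphisms.
- Bodish, Elias and Rose [BER] give generators and relations, over $\mathbb C(q)$, for the category generated by the fundamental representations of $U_q(\mathfrak{so}_{2m+1})$.
- Drensky and Koshlukov [DK] show in characteristic 0 that the identities satisfied by vectors in a Clifford algebra follow from $[x^2,y]=0$ and the standard identity of degree $N+1$. Koshlukov [Kos] has a version in characteristic $\neq2$.

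These works describe relations up to tensor products or substitutions. They do not give generators of the kernel inside the fixed algebra $\mathbf{SB}_n(N)$, and the results just listed do not apply over ℤ or in characteristic 2.

### New results

Let $R\neq0$ be a commutative ring. In §2 we define an $R$-algebra $A_n(t)$ for $t\in R$. It equals $\mathbf{SB}_n(2t)$ when 2 is invertible. It has a basis of diagrams $D_\sigma$ indexed by the involutions $\sigma\in S_{2n}$.

Let $N\geq 1$ and $m=\lfloor N/2\rfloor$, and assume
$$N\text{ is even, or }2\in R^\times. \tag{$*$}$$
This is exactly the condition for the bilinear form on $V=R^N$ to be unimodular, which is needed for cups to act. We regard $G$ as a split group scheme over $R$.

**Theorem A.** Assume $(*)$ and let $n\ge1$. Let $J$ be the kernel of $F:A_n(N/2)\to\operatorname{End}_G(T_n)$.

1. $F$ is surjective. The $F(D_\sigma)$, for the involutions $\sigma$ with no decreasing subsequence of length $N+1$, form an $R$-basis of $\operatorname{End}_G(T_n)$.
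2. $J$ is free, with the explicit basis (6) indexed by the remaining involutions. In particular, $J=0$ if and only if $N\ge2n$.
3. If $N<2n$, then $J$ is generated as a two-sided ideal by one element. If $N$ is even or $N+2\in R^\times$, a generator is $1^{\otimes(n-m-1)}\otimes E$, where $E\in A_{m+1}(N/2)$ is the element $W_{2m+2}$ of (1). In Laudone's normalization, $E$ is a signed sum of all diagrams on $m+1$ strands. A generator for the remaining cases is given by (7).
4. If $R$ is an algebraically closed field, the commutant of $A_n(N/2)$ on $T_n$ is spanned by the image of $G(R)$.

**Theorem B.** Let $K$ be a field of characteristic $\ne2$, let $\delta\in K$ and let $n\ge1$. Then $\mathbf{SB}_n(\delta)$ is semisimple if and only if $n!\ne0$ in $K$ and $\delta$ is not the image in $K$ of an integer in
$$\{z\text{ even}: |z|\le 2n-2\}\ \cup\ \{z\text{ odd}: 3-n\le z\le 2n-3\}.$$

These theorems answer both of Laudone's questions. Over ℂ, the dimension of the centralizer and part 4 follow from classical theory, and I claim no novelty for them. To my knowledge, the theorem over general rings, the single generator (already over ℂ) and Theorem B are new.

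Several ideas are borrowed. Bases of classical invariants indexed by matchings that avoid long patterns appear in [BR, RW, EH]. The model for part 3 is the theorem of Lehrer and Zhang [LZ] for the orthogonal group. The passage to a full tilting module in part 4 is in the spirit of Hu and Xiao [HX]. Theorem B is the analogue of Rui's criterion [Ru], and its proof adapts Wenzl's trace method [W, GW].

## 2. The algebra and its action

Fix $t\in R$ and put $\delta=2t$. A *diagram* on a finite set $Z$ of variables is a perfect matching of the union of $Z$ with a linearly ordered finite set of *feet*. We write diagrams as monomials.

- An edge between $z,z'\in Z$ is a central factor $b(z,z')$.
- The feet form a word. A foot joined to $z$ is the letter $z$, and two feet joined to each other are a pair of letters $u_a,u^a$.

Let $\mathcal P(Z)$ be the $R$-span of the diagrams modulo the relations
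$$zz'+z'z=b(z,z'),\qquad u_au^a=t.$$
The first relation applies to any two adjacent feet. Its right side means that these feet are deleted and their edges are spliced, a closed loop being replaced by $\delta$. The second relation erases an edge joining two adjacent feet.

Diagrams on disjoint sets of variables are multiplied by concatenating their words. Two variables are *contracted* by splicing their edges, again with loops equal to $\delta$. Both operations respect the relations.

Let $\mathcal S(r,s)=\mathcal P(\{y_1,\dots,y_s,x_1,\dots,x_r\})$, with *outputs* $y_i$ and *inputs* $x_i$. Define $g\circ f$ by forming the product $gf$ and contracting the inputs of $g$ with the outputs of $f$. This gives a category with objects $0,1,2,\dots$, and we put $A_n(t)=\mathcal S(n,n)$.

A *through strand* is an edge from an input to an output. Adding $r$ through strands on the left is a functor, written $f\mapsto f^{[r]}=1^{\otimes r}\otimes f$.

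Put $\pi=x\in\mathcal S(1,0)$ and $\iota=y\in\mathcal S(0,1)$. The element $\kappa=y\,b(x_1,x_2)+b(y,x_2)\,x_1$ of $\mathcal S(2,1)$ satisfies
$$\kappa\circ\iota^{[1]}=yx+xy=b(y,x)=\mathrm{id}.$$
So the object $j$ is a retract of $j+1$ for every $j\ge1$. We omit the superscripts on $\pi,\iota,\kappa$ when they are clear.

Order $Z$ as $z_1,\dots,z_k$. The 2-cycles of an involution $\sigma\in S_k$ are its *arcs*. The associated *normal diagram* is
$$D_\sigma=\prod_{i<\sigma(i)}b(z_i,z_{\sigma(i)})\cdot\prod_{\sigma(i)=i}z_i,$$
with the last product in increasing order. Normal diagrams span $\mathcal P(Z)$, by induction on the number of feet. Corollary 3 shows that they form a basis.

**Comparison with [L].** Suppose $2\in R^\times$. A diagram in $A_n(t)$ has an even number $p$ of feet. Multiplying it by $2^{p/2}$ turns our relations into Laudone's: the spin-Clifford relation $\Omega+\Omega'=2\Omega''$, and a factor $\delta$ for a closed circuit. Thus $A_n(t)=\mathbf{SB}_n(\delta)$.

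The circuit rule in [L] must be read with one proviso. Two isolated ends of a circuit have to be made adjacent before the circuit is erased. The action on $T_n$ forces this, since $\sum_a\gamma^a v\gamma_a=(2-N)v$ for gamma matrices and a vector $v$.

**The action.** Assume $(*)$ and put $t=N/2$. The module $V$ has basis $e_{\pm1},\dots,e_{\pm m}$, together with $e_0$ if $N$ is odd. Its quadratic form is
$$q\Big(\sum c_ae_a\Big)=\sum_{d=1}^m c_dc_{-d}+c_0^2,$$
where $c_0=0$ for even $N$. Let $b$ be the polar form. In the Clifford algebra $C$ we have $v^2=q(v)$ and $vw+wv=b(v,w)$.

The algebra $C$ acts on $\Delta=\bigwedge\langle e_1,\dots,e_m\rangle$. For $d>0$, the vector $e_d$ acts by exterior multiplication and $e_{-d}$ by contraction. The vector $e_0$ acts by $(-1)^{\deg}$. The standard basis vectors of $\Delta$ have the weights $(\pm\frac12,\dots,\pm\frac12)$. The vectors $e_{\pm d}$ have weights $\pm\epsilon_d$, and $e_0$ has weight 0.

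Interpret $u_a,u^a$ as a sum over $b$-dual bases of $V$. Since $\sum_a u_au^a=N/2$ in $C$, each $f\in\mathcal P(Z)$ defines a map
$$\hat f:V^{\otimes k}\to\operatorname{End}\Delta.$$
Identifying $V$ with $V^*$ by $b$ gives a functor $F:\mathcal S(r,s)\to\operatorname{Hom}(T_r,T_s)$.

Put $H=\mathrm{Spin}(V)$. Then $G=H\sqcup\gamma H$, where $\gamma\in V$ is any vector with $q(\gamma)=1$. The group $G$ acts on $\Delta$ through $C$, and on $V$ by conjugation. Every $\hat f$ is $G$-equivariant. Using twisted conjugation instead would tensor $T_n$ with a character, and would not change $\operatorname{End}_G(T_n)$.

## 3. Bases of the image and the kernel

Call an involution *admissible* if it has no decreasing subsequence of length $N+1$. A *rainbow* of $\sigma$ is a set $I=\{i_1<\dots<i_p\}$ with $\sigma(i_j)=i_{p+1-j}$ for all $j$. It consists of nested arcs, with a fixed point inside them if $p$ is odd.

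**Lemma 1.** An involution is inadmissible if and only if it has a rainbow of size $2m+2$, or $N=2m$ and it has a rainbow of size $2m+1$.

*Proof.* Rainbows are decreasing subsequences. Conversely, a decreasing subsequence consists of $a$ positions with $\sigma(i)>i$, then $\epsilon\le1$ fixed points, then $a'$ positions with $\sigma(i)<i$. The first group determines nested arcs, which surround the fixed point if there is one. So does the last group. Hence there is a rainbow of size $2\max(a,a')+\epsilon\ge a+\epsilon+a'$. Finally, a rainbow of size greater than $N$ contains one of the stated kind. ∎

For a half-integer $g$, let $h_\sigma(g)$ be the number of arcs $(i,j)$ with $i<g<j$. Put
$$\ell(\sigma)=\sum_g h_\sigma(g)=\sum_{\text{arcs }i<j}(j-i),\qquad Q(\sigma)=\sum_{\text{arcs }i<j}(j-i)^2.$$
Write $\tau\prec\sigma$ if $(\ell(\tau),Q(\tau))$ is lexicographically smaller than $(\ell(\sigma),Q(\sigma))$.

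We use two elementary facts. First, $h_\sigma$ determines the left ends, right ends and fixed points of $\sigma$. Second, by the rearrangement inequality, among the bijections between two given finite sets of integers, $\sum(j-i)^2$ is uniquely minimized by the increasing one and uniquely maximized by the decreasing one.

### Independence

**Proposition 2.** For each admissible $\sigma$ there is a linear functional $\varphi_\sigma$ on $\operatorname{Hom}(V^{\otimes k},\operatorname{End}\Delta)$ such that $\varphi_\sigma(\hat D_\sigma)=\pm1$, and $\varphi_\sigma(\hat D_\tau)=0$ unless $\tau=\sigma$ or $\tau\succ\sigma$.

*Proof.* Colour each arc of $\sigma$ by the maximal length of a chain of nested arcs in which it is innermost. The colours lie in $\{1,\dots,m\}$, and arcs of equal colour are not nested. If $N$ is even, no fixed point lies under an arc of colour $m$.

Define $v_1,\dots,v_k$ as follows. An arc of colour $d$ gets $e_{-d}$ at its left end and $e_d$ at its right end. For odd $N$, the fixed points get $e_0$. For even $N$, the fixed points, read from the right, get $e_{-m},e_m,e_{-m},\dots$. In the even case we also interchange the two vectors on each arc of colour $m$ that has an odd number of fixed points to its right.

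Let $\xi=e_1\wedge\dots\wedge e_m$, of weight $\varpi=(\frac12,\dots,\frac12)$. Then $\hat D_\sigma(v_1,\dots,v_k)\xi=\pm\xi'$ for a standard basis vector $\xi'$. Define $\varphi_\sigma(f)$ to be the coefficient of $\xi'$ in $f(v_1,\dots,v_k)\xi$.

Put $\mu(g)=\varpi+\sum_{i>g}\operatorname{wt}(v_i)$, and let $h^d_\sigma(g)$ count the arcs of colour $d$ over $g$. By construction,
$$|\mu(g)_d|=\tfrac12+h_\sigma^d(g)\qquad(1\le d\le m).$$
To check this for even $N$ and $d=m$, suppose that $p$ fixed points lie to the right of $g$. Together with $\varpi$ they contribute $(-1)^p/2$. Each arc of colour $m$ over $g$ has the same $p$ fixed points to its right, so it contributes $(-1)^p$.

Now suppose that $\hat D_\tau(v_1,\dots,v_k)\xi\ne0$. Every arc of $\tau$ then joins vectors $e_a$ and $e_{-a}$. Give it the colour $|a|$, which may be 0.

The vectors at the fixed points of $\tau$ to the right of $g$, applied to $\xi$, give a nonzero vector. Its weight $\nu(g)$ therefore lies in $\{\pm\frac12\}^m$. Moreover, $\mu(g)-\nu(g)$ is the sum of the weights at the right ends of the arcs of $\tau$ over $g$. Hence
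$$h^d_\tau(g)\ge|\mu(g)_d|-\tfrac12=h^d_\sigma(g)\qquad(d\ge1),$$
and trivially $h^0_\tau\ge0=h^0_\sigma$. So $\ell(\tau)\ge\ell(\sigma)$.

If equality holds, then $\tau$ and $\sigma$ have the same left ends and the same right ends in each colour. In each colour $\sigma$ matches these increasingly. So $Q(\tau)>Q(\sigma)$ unless $\tau=\sigma$. ∎

**Corollary 3.** For all $R$ and $t$, the normal diagrams form a basis of $\mathcal P(Z)$. An identity in $\mathcal P(Z)$ over $\mathbb Z[t]$ or $\mathbb Q[t]$ holds if it holds for the complex operators for all large even $N$.

*Proof.* For $N\ge k$ every involution is admissible, so the $\hat D_\sigma$ are linearly independent. Thus if $\sum c_\sigma(t)D_\sigma$ acts as zero for all large even $N$, each polynomial $c_\sigma$ has infinitely many roots and vanishes. This proves both assertions over $\mathbb Z[t]$ and $\mathbb Q[t]$. The presentation of $\mathcal P(Z)$ commutes with base change. ∎

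### The relations

For an involution $\tau$, let $\operatorname{arc}\tau$ and $\operatorname{fix}\tau$ count its arcs and fixed points. Let $\operatorname{cr}\tau$ count the crossing pairs of arcs, together with the pairs consisting of an arc and a fixed point under it. Define
$$W_p(z_1,\dots,z_p)=\sum_{\tau\in S_p,\ \tau^2=1}(-1)^{\operatorname{arc}\tau+\operatorname{cr}\tau}\,2^{\lfloor(\operatorname{fix}\tau)/2\rfloor}D_\tau. \tag{1}$$
For example,
$$W_3=2z_1z_2z_3-b(z_1,z_2)z_3+b(z_1,z_3)z_2-b(z_2,z_3)z_1.$$
The full rainbow has coefficient $\pm1$ in $W_p$.

Over $\mathbb Q[t]$, put $\omega=z_1\wedge\dots\wedge z_p=\frac1{p!}\sum_{w\in S_p}\operatorname{sgn}(w)z_{w(1)}\cdots z_{w(p)}$. We have the standard Clifford identities
$$z\wedge\omega=z\omega-\tfrac12\sum_i(-1)^{i-1}b(z,z_i)\,z_1\wedge\cdots\widehat{z_i}\cdots\wedge z_p=\tfrac12\big(z\omega+(-1)^p\omega z\big),$$
$$u^a\omega u_a=(-1)^p(t-p)\,\omega.$$
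They are immediate on an orthonormal basis of a complex $V$, so they hold in $\mathcal P$ by Corollary 3.

The number of crossings involving an arc $(1,i)$ is congruent to $i$ modulo 2. So induction using the first identity gives
$$W_p=2^{\lfloor p/2\rfloor}z_1\wedge\dots\wedge z_p. \tag{2}$$
Thus $W_p$ is skew-symmetric. The following identities hold over $\mathbb Z[t]$, and hence over every $R$:
$$W_{2m+2}(z,\mathbf z)=z\,W_{2m+1}(\mathbf z)-W_{2m+1}(\mathbf z)\,z, \tag{3}$$
$$u^aW_pu_a=(-1)^p(t-p)W_p, \tag{4}$$
$$u^aW_{2m+2}(u_a,\mathbf z)=W_{2m+2}(\mathbf z,u_a)u^a=(\delta-2m-1)W_{2m+1}(\mathbf z). \tag{5}$$
Here (5) follows from (3) and (4).

Put $R_0=\mathbb Z$ for even $N$ and $R_0=\mathbb Z[\frac12]$ for odd $N$. For $p>N$, formula (2) gives $\hat W_p=0$ over ℚ. The same then holds over $R_0$, and therefore over $R$.

### Straightening

For each inadmissible $\sigma$, choose a rainbow $I$ as in Lemma 1. If $|I|$ is odd, let $c$ be its middle point. Otherwise let $c$ be a half-integer between its two middle points.

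Let $B$ be the product of the factors $b(z_i,z_j)$ over the arcs of $\sigma$ outside $I$. Let $X_<$ and $X_>$ be the increasing products of the $z_j$ over the fixed points $j<c$ and $j>c$ respectively. Put
$$\rho_\sigma=B\,X_<\,W_{|I|}(z_i:i\in I)\,X_>. \tag{6}$$
Then $\hat\rho_\sigma=0$.

**Proposition 4.** The element $\rho_\sigma$ equals $\pm D_\sigma$ plus an integer combination of $D_\tau$ with $\tau\prec\sigma$.

*Proof.* Expand $W_{|I|}$ by (1), and sort each resulting word by interchanging adjacent letters that are out of order. Every inversion consists of some $i\in I$ and a fixed point $j\notin I$ of $\sigma$ lying strictly between $i$ and $c$. So the arcs of a resulting involution $\tau$ are of three kinds:

- (a) all the arcs of $\sigma$ outside $I$;
- (b) arcs with both ends in $I$;
- (c) arcs $\{i,j\}$ arising from the inversions just described.

Let $g\le c$ be a half-integer. An arc of kind (b) or (c) over $g$ has its left end in $I$. In $\sigma$, every point of $I$ to the left of $g$ is the left end of an arc over $g$. Hence $h_\tau(g)\le h_\sigma(g)$. The case $g\ge c$ is symmetric, so $\ell(\tau)\le\ell(\sigma)$.

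If equality holds, then $h_\tau=h_\sigma$. So $\tau$ and $\sigma$ have the same fixed points, and there are no arcs of kind (c). Thus $\tau$ agrees with $\sigma$ outside $I$, and matches the points of $I$ left of $c$ with those right of $c$. Since $\sigma$ matches them decreasingly, $Q(\tau)<Q(\sigma)$ unless $\tau=\sigma$.

Finally, $D_\sigma$ arises exactly once: from the full rainbow in $W_{|I|}$, sorted without creating arcs. Its coefficient is therefore $\pm1$. ∎

By Proposition 4, the admissible $D_\sigma$ together with the $\rho_\sigma$ form a basis of $\mathcal P(Z)$. By Proposition 2, the matrix $(\varphi_\sigma(\hat D_\tau))$ indexed by admissible involutions is invertible. This proves the following.

**Corollary 5.** The $\rho_\sigma$ form a basis of the kernel of $f\mapsto\hat f$. The admissible $\hat D_\sigma$ form a basis of its image, and this image is an $R$-module direct summand of $\operatorname{Hom}(V^{\otimes k},\operatorname{End}\Delta)$. ∎

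Taking $k=2n$ proves Theorem A(2).

## 4. The generator: proof of Theorem A(3)

The condition $N<2n$ means $n\ge m+1$. For a morphism $h$, let $\langle h\rangle$ consist of all sums of composites $g\circ h\circ f$. If $h\in A_n$, then $\langle h\rangle\cap A_n=A_nhA_n$.

Let $E$ be $W_{2m+2}$, regarded as an element of $\mathcal S(m+1,m+1)$. Then $F(E)=0$. Let $W^\downarrow\in\mathcal S(m+1,m)$ and $W^\uparrow\in\mathcal S(m,m+1)$ both be given by $W_{2m+1}$. By (5),
$$\pi\circ E=\pm W^\downarrow,\quad E\circ\iota=\pm W^\uparrow\quad(N\text{ even}),\qquad\quad E\circ\iota=0\quad(N\text{ odd}).$$

**Step 1: $J\subseteq\sum_{r\le n-m-1}\langle E^{[r]}\rangle$.** Number the outputs $1,\dots,n$ and the inputs $n+1,\dots,2n$, and consider a basis element (6).

Suppose first that $c>n$. The set $I_+=\{i\in I:i\ge c\}$ has $m+1$ elements. These, and the letters of $X_>$, are inputs. Let $r\le n-m-1$ be the number of other inputs. Then $\rho_\sigma$ is the following composite.

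1. Apply $X_>$, and permute the remaining strands so that those of $I_+$ come last.
2. Apply $E^{[r]}$ or $(W^\downarrow)^{[r]}$, according to the size of $I$.
3. Apply $BX_<$, together with the edges that join the outputs of $E$ or $W^\downarrow$ to the points of $I\setminus I_+$.

The morphism $W^\downarrow$ occurs only for even $N$, and then it lies in $\langle E\rangle$. So $\rho_\sigma\in\langle E^{[r]}\rangle$.

If $c\le n$, then the $m+1$ points $i\le c$ of $I$ and the letters of $X_<$ are outputs. The mirror-image factorization applies, with $W^\uparrow$ in place of $W^\downarrow$.

**Step 2: if $N$ is even or $N+2\in R^\times$, then $E\in\langle E^{[1]}\rangle$.** For any $h$ we have $u^ahu_a\in\langle h^{[1]}\rangle$: start the extra strand at a foot before $h$, and end it at a foot after $h$. So (4) gives
$$(t-2m-2)E\in\langle E^{[1]}\rangle.$$
For odd $N$ the scalar is $-(N+2)/2$, and we are done.

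For even $N$ we have obtained $(m+2)E\in\langle E^{[1]}\rangle$. The same argument gives
$$(m+1)W^\downarrow\in\langle (W^\downarrow)^{[1]}\rangle\subseteq\langle E^{[1]}\rangle.$$
By (3), $E=\pm(yW^\downarrow-W^\downarrow y)$ for an output $y$. The first product lies in $\langle W^\downarrow\rangle$, and the second in $\langle(W^\downarrow)^{[1]}\rangle$. Hence $(m+1)E\in\langle E^{[1]}\rangle$. Subtracting proves the claim.

Under the hypotheses of Step 2, it follows that $E^{[r]}\in\langle E^{[r+1]}\rangle$ for every $r$. By Step 1, $E^{[n-m-1]}$ generates $J$.

**Step 3: arbitrary odd $N$.** If $n=m+1$, then $E$ generates $J$ by Step 1. If $n\ge m+2$, we claim that $J$ is generated by
$$(E')^{[n-m-2]},\qquad\text{where }E'=E^{[1]}+\iota\circ E\circ\kappa\in A_{m+2}. \tag{7}$$
This element lies in $J$. Since $E^{[1]}\circ\iota=(E\circ\iota)^{[1]}=0$ and $\kappa\circ\iota=\mathrm{id}$, we have $\kappa\circ E'\circ\iota=E$. So $\langle E'\rangle$ contains $E$, and hence also $E^{[1]}$.

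The zigzag identity gives
$$E=(\mathrm{cap}\otimes1^{\otimes(m+1)})\circ E^{[2]}\circ(1\otimes\mathrm{cup}\otimes1^{\otimes m}),$$
so $E^{[r]}\in\langle E^{[r+2]}\rangle$ for all $r$. Thus $\langle(E')^{[n-m-2]}\rangle$ contains every $E^{[r]}$ with $r\le n-m-1$. Step 1 completes the proof. ∎

## 5. The two centralizers

Let $K$ be an algebraically closed field satisfying $(*)$. For $N\le2$, all $H$-modules are sums of characters, and we count them all as tilting. For $N\ge3$ we use the following standard facts.

- **(T1)** Tensor products and direct summands of tilting modules are tilting. For tilting modules $X,Y$, the dimension of $\operatorname{Hom}_H(X,Y)$ depends only on their characters, and not on $K$. If $\mu$ is a maximal weight of $X$, then the indecomposable tilting module $T(\mu)$ is a summand of $X$. See [J, II.4 and II.E].
- **(T2)** Let $B_H$ be the negative Borel subgroup. The module $R^i\operatorname{ind}_{B_H}^H\mu$ vanishes for $i>0$ if $\mu$ is dominant. It vanishes for all $i$ if $\langle\mu,\alpha^\vee\rangle=-1$ for a simple root $\alpha$. See [J, II.4.5 and II.5.4].
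- **(T3)** Let $\Pi$ be a finite set of dominant weights that is closed downwards in the dominance order. Let $X$ be a tilting module whose indecomposable summands are, up to repetition, exactly the $T(\mu)$ with $\mu\in\Pi$. Then the commutant of $\operatorname{End}_H(X)$ on $X$ is spanned by the image of $H(K)$. This is the double centralizer property of a full tilting module [Ri], applied to the generalized Schur algebra of $\Pi$ [J, II.A].

**Lemma 6.** Every module $\bigwedge^{a_1}V\otimes\dots\otimes\bigwedge^{a_r}V\otimes\Delta$ is tilting for $H$.

*Proof.* Assume $N\ge3$, and first consider $\bigwedge^aV\otimes\Delta$. This module is self-dual, so it suffices to find a good filtration.

Let $P\supseteq B_H$ be the parabolic subgroup whose Levi factor has simple roots $\epsilon_i-\epsilon_{i+1}$. Since $\varpi$ is minuscule, $\operatorname{ind}_P^H\varpi$ is $\Delta$ for odd $N$, and a half-spin module for even $N$.

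Put $U=\langle e_1,\dots,e_m\rangle$. The $P$-module $\bigwedge^aV$ is filtered by Levi modules $\bigwedge^iU\otimes\bigwedge^jU^*$. These have good filtrations, being tensor products of minuscule modules. So $\bigwedge^aV\otimes\varpi$ is filtered by modules $\operatorname{ind}_{B_H}^P(\nu+\varpi)$, with $\nu\in\{0,\pm1\}^m$ dominant for the Levi factor.

The pairing of $\nu+\varpi$ with the remaining simple coroot is $2\nu_m+1$ in type B, and $\nu_{m-1}+\nu_m+1$ in type D. In both cases it is at least $-1$. Apply (T2), for the Levi factor and for $H$. Each filtration factor has no higher derived induction to $H$, and it induces to a dual Weyl module or to 0. By the tensor identity, $\bigwedge^aV\otimes\operatorname{ind}_P^H\varpi$ has a good filtration. Twisting by $\gamma$ handles the other half-spin module.

Finally, suppose that $X\otimes\Delta$ and $Y\otimes\Delta$ are tilting. The module $\Delta$ is a summand of $\Delta\otimes\Delta^*\otimes\Delta$. So $X\otimes Y\otimes\Delta$ is a summand of the tilting module $(X\otimes\Delta)\otimes\Delta^*\otimes(Y\otimes\Delta)$. ∎

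### Proof of Theorem A(1)

Put $M=\operatorname{Hom}(V^{\otimes k},\operatorname{End}\Delta)$. By Corollary 5, it suffices to show that diagrams span $M^G$.

*Over ℂ.* For even $N$ we have $\operatorname{End}\Delta=C$, and $G$ acts on $M$ through its surjection onto $\mathrm O(V)$. For odd $N$, identify $\operatorname{End}\Delta$ with the part of $C$ of parity $k$. Then $-1\in\mathrm O(V)$ acts trivially on $M$, so every $H$-invariant is an $\mathrm O(V)$-invariant.

In both cases we need only consider $\mathrm O(V)$-maps $V^{\otimes k}\to C$. By complete reducibility, these lift along the multiplication map $\bigoplus_{p\le N}V^{\otimes p}\to C$. By the first fundamental theorem for $\mathrm O(V)$, the lifts are combinations of perfect matchings. So diagrams span $M^G$, and $M^G=M^H$ for odd $N$.

*Over $K$.* For odd $N$ we have $M^H=\operatorname{Hom}_H(T_k,\Delta)$. For even $N$, the decomposition $\Delta=\Delta^+\oplus\gamma\Delta^+$ gives $M^G\cong\operatorname{Hom}_H(V^{\otimes k}\otimes\Delta^+,\Delta)$. By Lemma 6 and (T1), these spaces have the same dimension as over ℂ. By Corollary 5, so does the span of the diagrams. Hence diagrams span $M^G$, and again $M^G=M^H$ for odd $N$.

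*Over $R$.* Work first over $R_0$, and write $M=M_1\oplus M_2$, where $M_1$ is the span of the diagrams. Consider
$$\partial:M_2\to M\otimes R_0[G],\qquad v\mapsto\operatorname{coaction}(v)-v\otimes1.$$
Its target is torsion-free. By the case of fields, $\partial$ is injective over ℚ and modulo every prime of $R_0$. So its cokernel is torsion-free, hence flat. Therefore $\partial\otimes R$ is injective, which says that $(M\otimes R)^G=M_1\otimes R$. ∎

**Remark.** The analogous statement without $\Delta$ is false. For $N=2m$ in characteristic 2, $E$ is the sum of all Brauer diagrams on $m+1$ strands, and it acts as zero. In characteristic 0, the Brauer algebra acts faithfully on $V^{\otimes(m+1)}$, because $N\ge m+1$. The dimension of a space of invariants cannot drop under reduction. So in characteristic 2 the Brauer algebra does not surject onto $\operatorname{End}_{\mathrm O(V)}(V^{\otimes(m+1)})$.

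### Proof of Theorem A(4)

We first show that any $\phi\in\operatorname{End}_K(T_n)$ commuting with $\operatorname{End}_H(T_n)$ lies in the span of $H(K)$. For $N\le2$ this follows from complete reducibility, so let $N\ge3$.

Let $\Pi$ be the set of dominant $\mu\in(\frac12+\mathbb Z)^m$ with $\sum|\mu_i|\le n+m/2$. It is closed downwards, because this norm is convex and invariant under the Weyl group. For a partition $\lambda$ with at most $m$ rows and $|\lambda|\le n$, put
$$X_\lambda=\Big(\bigotimes_j{\textstyle\bigwedge}^{\lambda'_j}V\Big)\otimes\Delta,\qquad\text{and let}\qquad X=T_n\oplus\bigoplus_\lambda X_\lambda.$$
By Lemma 6, $X$ is tilting. All its dominant weights lie in $\Pi$.

Among the weights $\nu$ of $X_\lambda$, the weight $\lambda+\varpi$ maximizes every partial sum $\nu_1+\dots+\nu_i$. It is therefore maximal, and $T(\lambda+\varpi)$ is a summand of $X_\lambda$. For even $N$, twisting by $\gamma$ gives the summand whose highest weight has its last coordinate negated. So (T3) applies to $X$.

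Each $\bigwedge^aV$ is both a quotient and a submodule of $V^{\otimes a}$. Also, $F(\pi)$ is surjective and $F(\iota)$ is injective. Hence there are $H$-maps
$$p:T_n^{\oplus d}\twoheadrightarrow X,\qquad i:X\hookrightarrow T_n^{\oplus d}$$
that are the identity on the first summand.

The map $\phi^{\oplus d}$ commutes with $ip$. So it induces $\phi_X\in\operatorname{End}_K(X)$ with $\phi_Xp=p\phi^{\oplus d}$ and $i\phi_X=\phi^{\oplus d}i$. For $g\in\operatorname{End}_H(X)$, the map $\phi^{\oplus d}$ also commutes with $igp$. This gives $i\phi_Xgp=ig\phi_Xp$, so $\phi_X$ commutes with $g$. By (T3), $\phi_X$ lies in the span of $H(K)$, and so does its restriction $\phi$.

For odd $N$ this finishes the proof, since $F(A_n)=\operatorname{End}_H(T_n)$.

For even $N$, let $p_\pm$ be the projections onto $V^{\otimes n}\otimes\Delta^\pm$. These two modules have no weight in common, and $\gamma$ interchanges them. So $p_\pm$ are central in $\operatorname{End}_H(T_n)$. If $a=ap_\pm$ lies in that algebra, then $a=(a+\gamma a\gamma)p_\pm$. Thus $\operatorname{End}_H(T_n)$ is generated by $p_\pm$ and $\operatorname{End}_G(T_n)=F(A_n)$.

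Now let $\phi$ commute with $F(A_n)$. Both $\phi_0=p_+\phi p_++p_-\phi p_-$ and $\phi_1=\gamma(\phi-\phi_0)$ commute with $\operatorname{End}_H(T_n)$. So $\phi=\phi_0+\gamma\phi_1$ lies in the span of $G(K)$. ∎

## 6. Semisimplicity

For $|Z|=k$, define a bilinear form $\beta_k$ on $\mathcal P(Z)$ as follows. Multiply two elements written on separate copies of $Z$, and contract corresponding variables. The result lies in $\mathcal P(\varnothing)=R$.

Write $S^\lambda$ for the Specht module and $f^\lambda$ for its dimension. A box $(i,j)$ lies in row $i$ and column $j$.

**Proposition 7.** Over $\mathbb Z[\frac12][\delta]$, up to a sign and a power of 2,
$$\det\beta_k=\prod_{\lambda\vdash k}\ \prod_{(i,j)\in\lambda,\ j\text{ odd}}(\delta+j-i)^{f^\lambda}.$$

*Proof.* We use a known diagonalization [CM, ZJ]. The rational span $\mathcal M_{2l}$ of the perfect matchings on $2l$ points is $\bigoplus_{\mu\vdash l}S^{2\mu}$. The $S_{2l}$-equivariant operator $\Gamma$ with matrix $(\delta^{\operatorname{loops}(D\cup D')})_{D,D'}$ acts on $S^{2\mu}$ by the scalar $\prod_{(i,j)\in\mu}(\delta+2j-1-i)$.

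Let $D^\wedge_\sigma$ be obtained from $D_\sigma$ by replacing the product of its letters by their wedge product. By (1) and (2), this is a unitriangular change of basis over $\mathbb Z[\frac12]$.

Consider a complex Clifford algebra with $N$ even. The normalized trace of $(v_1\wedge\dots\wedge v_p)(w_1\wedge\dots\wedge w_{p'})$ on $\Delta$ is zero for $p\neq p'$. For $p=p'$ it is $(-1)^{\binom p2}2^{-p}\det(b(v_i,w_j))$. By Corollary 3, $\beta_k$ is therefore block diagonal in the new basis, according to the number $p$ of fixed points. In the block for $p$,
$$\beta_k(D_\sigma^\wedge,D_\tau^\wedge)=(-1)^{\binom p2}2^{-p}\sum_{w\in S_p}\operatorname{sgn}(w)\,\delta^{\operatorname{loops}(D_\sigma\cup wD_\tau)}.$$
On the right, diagrams are regarded as matchings on $k+p$ points, and $S_p$ permutes the feet.

Put $\alpha=\sum_w\operatorname{sgn}(w)w$. It kills every matching that joins two feet, so the $\alpha D_\tau$ form a basis of $\alpha\mathcal M_{k+p}$. The sum in the last display is the $(\sigma,\tau)$ entry of $\Gamma$ in this basis.

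By Pieri's rule, the $S_k$-module $\alpha S^{2\mu}$ is the sum of the $S^\lambda$ for which $2\mu/\lambda$ is a vertical strip of size $p$. Each $\lambda\vdash k$ occurs for exactly one pair $(p,\mu)$, determined by $\mu_i=\lceil\lambda_i/2\rceil$. Substituting this $\mu$ in the eigenvalue formula proves the proposition. ∎

**Lemma 8.** Let $e$ be an idempotent in a finite-dimensional algebra $A$. Then $A$ is semisimple if and only if $eAe$ and $A/AeA$ are semisimple and the multiplication $eA\times Ae\to eAe$ is nondegenerate on both sides.

*Proof.* Suppose that $A$ is semisimple. Then so are its corners and quotients. If $x\in Ae$ and $eAx=0$, then $(Ax)^2=0$, so $x=0$. The other side is symmetric.

Conversely, let $\mathfrak r$ be the radical. Then $\mathfrak r\subseteq AeA$ and $e\mathfrak re=0$. Nondegeneracy gives $\mathfrak re=e\mathfrak r=0$. So $Ae$ is a semisimple module, and each of its simple summands $L$ satisfies $eL\cong\operatorname{Hom}_A(Ae,L)\ne0$. The same holds for $AeA$, which is a sum of quotients of $Ae$, and for its submodule $\mathfrak r$. Since $e\mathfrak r=0$, we get $\mathfrak r=0$. ∎

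### Proof of Theorem B

Write $A_n=A_n(t)$ with $t=\delta/2$. For $1\le j\le n$, the algebra $A_j$ is a corner of $A_n$. We have $A_1\cong K[x]/(x^2-tx)$, which settles the case $\delta=0$. Assume $\delta\ne0$. Then $\pi\circ\iota=t$ shows that the object 0 is also a retract of 1.

**The filtration.** Let $\mathcal I_j$ be the ideal of sums of morphisms that factor through the object $j$. Order outputs before inputs. We claim that $\mathcal I_j$ is spanned by the normal diagrams with at most $j$ through strands.

Such diagrams factor through $j$. Conversely, take normal diagrams $f\in\mathcal S(r,j)$ and $g\in\mathcal S(j,s)$, and mark the at most $j$ outputs that lie on through strands of $g$. The word of $g\circ f$ has the form $YMX$. Here $Y$ is the output word of $g$, $X$ is the input word of $f$, and every output occurring in $M$ is marked.

Normalize $M$ first. Then sort the outputs among themselves and the inputs among themselves. Every through strand in the result ends at a marked output, which proves the claim.

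**The top two layers.** It follows that $A_n/\mathcal I_{n-1}=KS_n$. Let $n\ge2$. Modulo $\mathcal I_{n-2}$, the spaces $\mathcal S(n,n-1)$ and $\mathcal S(n-1,n)$ have bases $\{\pi w\}$ and $\{w\iota\}$, with $w\in S_n$.

For $s=(n-1\ n)$ we have $\pi\iota=t$ and $\pi s\iota=1-\iota\pi\equiv1$. Let $L_n=\sum_{i<n}(i\ n)$, and let $\operatorname{pr}:KS_n\to KS_{n-1}$ be the coordinate projection. Then
$$\pi w\iota\equiv\operatorname{pr}\big((t+L_n)w\big)\pmod{\mathcal I_{n-2}}.$$
Indeed, both sides are $KS_{n-1}$-bimodule maps in $w$, and they agree on the double coset representatives $1$ and $s$.

The pairing $(v,w)\mapsto\operatorname{pr}(vw)$ is nondegenerate. So Lemma 8, applied to the idempotent of the retract $n-1$, shows that
$$A_n/\mathcal I_{n-2}\text{ is semisimple}\iff n!\ne0\text{ in }K\text{ and }t+L_n\text{ is invertible in }KS_n. \tag{8}$$

**The induction.** Apply Lemma 8 to the retract $n-2$. It shows that $A_n$ is semisimple if and only if $A_{n-2}$ and $A_n/\mathcal I_{n-2}$ are semisimple and the composition pairing
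$$\mathcal S(n,n-2)\times\mathcal S(n-2,n)\to A_{n-2} \tag{9}$$
is nondegenerate on both sides.

Let $\operatorname{tr}:A_{n-2}\to K$ contract each input with the corresponding output. The composite of (9) with $\operatorname{tr}$ is $\beta_{2n-2}$. Hence (9) is nondegenerate if $\beta_{2n-2}$ is.

Conversely, suppose that (9) and $\beta_{2n-4}$ are nondegenerate. Given $0\ne f\in\mathcal S(n-2,n)$, choose $g$ with $g\circ f\ne0$. Then choose $a\in A_{n-2}$ with $\operatorname{tr}(a\circ g\circ f)\ne0$. This shows that $\beta_{2n-2}$ is nondegenerate.

Semisimplicity passes from $A_n$ to $A_{n-1}$. So, by (8) and induction starting from $n=0,1$, the algebra $A_n$ is semisimple if and only if:

1. $n!\ne0$ in $K$;
2. $t+L_j$ is invertible in $KS_j$ for $1\le j\le n$;
3. $\beta_{2j}$ is nondegenerate for $0\le j<n$.

Assume condition 1. The eigenvalues of the Jucys–Murphy element $L_j$ are images of integers in $[1-j,j-1]$, and they include $\pm(j-1)$. So condition 2 excludes exactly the even integers $z$ with $|z|\le2n-2$.

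By Proposition 7, condition 3 excludes exactly the integers $i-j$ with $i,j\geq1$, $j$ odd and $ij\le2n-2$. Those with $i$ odd are even, and are already excluded. For even $i$ we have $j\le n-1$, so $3-n\le i-j\le2n-3$. Every odd integer in this range occurs, with $j=1$ or $i=2$. This gives the set stated in Theorem B. ∎

## References

- [BR] J. Baik, E. Rains, *Algebraic aspects of increasing subsequences*, arXiv:math/9905083.
- [BER] E. Bodish, B. Elias, D. Rose, *Type B webs*, arXiv:2607.13252.
- [CM] B. Collins, S. Matsumoto, *On some properties of orthogonal Weingarten functions*, arXiv:0903.5143.
- [DK] V. Drensky, P. Koshlukov, *Weak polynomial identities for a vector space with a symmetric bilinear form*, arXiv:1905.08351.
- [EH] W. Erickson, M. Hunziker, *Tensor invariants for classical groups revisited*, arXiv:2401.17496.
- [GW] F. Goodman, H. Wenzl, *Semisimplicity criteria for algebras with a Jones basic construction*, arXiv:2605.08649.
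- [HX] J. Hu, Z. Xiao, *Tilting modules, dominant dimensions and Brauer–Schur–Weyl duality*, arXiv:2005.02306.
- [J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.
- [Koi] K. Koike, *Spin representations and centralizer algebras for the spinor groups*, arXiv:math/0502397.
- [Kos] P. Koshlukov, *Finitely based ideals of weak polynomial identities*, Comm. Algebra 26 (1998).
- [L] R. Laudone, *The spin-Brauer diagram algebra*, arXiv:1704.00111.
- [LZ] G. Lehrer, R. B. Zhang, *The second fundamental theorem of invariant theory for the orthogonal group*, Ann. of Math. 176 (2012).
- [MS] P. McNamara, A. Savage, *The spin Brauer category*, arXiv:2312.11766.
- [Ri] C. M. Ringel, *The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences*, Math. Z. 208 (1991).
- [RW] M. Rubey, B. Westbury, *Combinatorics of symplectic invariant tensors*, arXiv:1504.02586.
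- [Ru] H. Rui, *A criterion on the semisimple Brauer algebras*, J. Combin. Theory Ser. A 111 (2005).
- [W] H. Wenzl, *On the structure of Brauer's centralizer algebras*, Ann. of Math. 128 (1988).
- [ZJ] P. Zinn-Justin, *Jucys–Murphy elements and Weingarten matrices*, arXiv:0907.2719.
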